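\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\Psp}{\mathfrak P}
\newcommand{\Csp}{\mathfrak C}
\newcommand{\Lsp}{\mathfrak L}
\newcommand{\Dsp}{\mathfrak D}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\QED}{\quad Q.E.D.\medskip}
\newcommand{\Proof}[1]{\noindent\textit{Proof of #1.}\ }

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rema}[Theo]{Remark}

\begin{document}

\title{A SHORT PROOF OF THE SHARP $\Lsp^{3/2}$ CRITERION FOR THE
RELATIVISTIC VLASOV--POISSON SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
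\noindent
A short proof is given of the theorem of Kiessling and Tahvildar-Zadeh that
$C_{3/2}=\frac38(\frac{15}{16})^{1/3}$ is the sharp $\Lsp^{3/2}$ threshold for
global existence of spherical solutions of the attractive relativistic
Vlasov--Poisson system. The force is estimated directly from the potential
energy, by way of the mass enclosed in a ball. No bound on the kinetic energy,
no interpolation inequality for the density or the field, and no analysis of
radial orbits is required. Apart from the local existence theory the argument
is self-contained. It is also shown that data whose norm equals $C_{3/2}$, a
case left open in the original work, give global solutions under the original
hypotheses.
\end{abstract}

\section{Introduction}

Glassey and Schaeffer \cite{GS} discovered that spherical solutions of the
attractive relativistic Vlasov--Poisson system (rVP$^-$) are global if they are
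small, and break down if their energy is negative. The unknown is a density
$f_t(p,q)\ge0$ of particles with momentum $p\in\R^3$ and position $q\in\R^3$.
With $\gamma=\sqrt{1+|p|^2}$ and $v=p/\gamma$, the system reads
\begin{equation}\label{rVP}
 \bigl(\partial_t+v\cdot\nabla_q-\nabla_q\phi_t\cdot\nabla_p\bigr)f_t=0,
 \qquad \phi_t=-|\cdot|^{-1}*\rho_t,\qquad \rho_t=\int f_t\,\dd p .
\end{equation}
A \emph{classical solution} is a nonnegative solution
$f\in\Csp^1([0,T)\times\R^6)$ whose mass and momentum support are bounded on
compact time intervals. We call $f$ \emph{spherical} if it is invariant under
simultaneous rotations of $p$ and $q$, and we write $\Psp_1$ for the probability
densities on $\R^6$ with finite first moments.

Kiessling and Tahvildar-Zadeh \cite{KTZ} determined the exact meaning of
``small'' in $\Lsp^{3/2}$. Our purpose is to give a simpler proof of their main
theorem, in the following form.

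\begin{Theo}\label{main}
Let $C_{3/2}=\frac38\left(\frac{15}{16}\right)^{1/3}$.

{\rm(a)} Let $f_0\in\Psp_1\cap\Csp^1$ be spherical and compactly supported in
$p$, with $\norm{f_0}_{3/2}<C_{3/2}$. Then rVP$^-$ has a global spherical
classical solution $t\mapsto f_t\in\Psp_1\cap\Csp^1$ with datum $f_0$. It is
unique among spherical classical solutions, and among all classical solutions
if $f_0$ is bounded.

{\rm(b)} For every $C>C_{3/2}$ there is a compactly supported spherical
$f_0\in\Psp_1\cap\Csp^1$, vanishing for $p\times q=0$ and with
$\norm{f_0}_{3/2}=C$, whose solution blows up in finite time.
\end{Theo}

\begin{Rema}
The data in \cite{KTZ} are taken to be bounded (see the proof of Corollary~5.1
there), so for them uniqueness holds with no symmetry assumption on the
solution. They are also required to vanish for $p\times q=0$, which part (a)
does not need. Under that requirement we can allow
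$\norm{f_0}_{3/2}=C_{3/2}$; see Theorem~\ref{critical}. We know of no earlier
treatment of this case.
\end{Rema}

\begin{Rema}
The proof of (a) in \cite{KTZ} passes from the potential energy to the kinetic
energy, then by interpolation to a Lebesgue norm of $\rho$, then by a second
interpolation to the field, and finally quotes the analysis of spherical
characteristics in \cite{GS}. The other route we know of combines the energy
inequality with the criterion of Had\v zi\'c and Rein \cite[Section~4]{HR} that
bounded kinetic energy implies global existence. That criterion also goes
through interpolation estimates. The sharp criteria with exponents above $3/2$
\cite{LMR,Young} rely on these same arguments for the dynamics.

We replace this chain by one inequality. If $M(r)$ is the mass in the ball of
radius $r$ and $-\cW$ is the potential energy, then
\[
 M(r)^2\le 2\cW r,
\]
simply because $M$ is nondecreasing. The resulting force bound $O(r^{-3/2})$
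can be integrated along a single Cartesian coordinate of a trajectory, and this
closes the estimate for the momenta.
\end{Rema}

\begin{Rema}
The inequality just displayed is the familiar fact that a ball has capacity
equal to its radius; the simplification lies in using it here. The
one-coordinate argument is adapted from Horst's treatment of the
nonrelativistic system \cite{Horst}, see \cite[Theorem~1.4]{Rein}. The
H\"older--Sobolev argument and the trial function of Section~3 come from
\cite{KTZ}, and the virial argument comes from \cite{GS}. We prove each in the
reduced form that is needed.
\end{Rema}

Section 2 recalls the local theory and derives two virial inequalities.
Section 3 contains the sharp energy bound, and Section 4 the bound on the
force. Sections 5 and 6 prove parts (a) and (b) of Theorem~\ref{main}.
Section 7, on critical data, is not needed for that theorem, and Section 8
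mentions open questions. The appendix supplies two routine steps that are left
implicit in \cite{KTZ}: uniqueness, and the passage to data of unbounded
spatial support.

\section{Conservation laws and virial inequalities}

For a classical solution $\rho$ is $\Csp^1$ and has bounded mass, so
$\nabla\phi$ and $\nabla^2\phi$ are continuous. Since $|v|<1$, the
characteristics
\[
 \dot q=v,\qquad \dot p=-\nabla\phi_t(q)
\]
exist as long as the solution does. Their flow preserves volume and $f$ is
constant along it. Hence all norms $\norm{f_t}_\alpha$ are conserved.

Let $\Dsp$ be the set of nonzero, nonnegative, spherical, compactly supported
$\Csp^1$ functions on $\R^6$ of mass at most $1$. We write $r=|q|$, and
$\iint$ for integration with respect to $\dd p\,\dd q$. For spherical $f$,
Newton's theorem gives
\begin{equation}\label{newton}
 \nabla\phi(q)=\frac{M(r)}{r^2}\,\frac qr,\qquad
 M(r):=\int_{|q'|\le r}\rho(q')\,\dd q' .
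\end{equation}
The energy is $\cE(f)=\iint\gamma f-\cW(f)$, where, by integration by parts,
\begin{equation}\label{W}
 \cW(f):=\frac12\iint|\phi|f=\frac1{8\pi}\norm{\nabla\phi}_2^2
 =\frac12\int_0^\infty\frac{M(r)^2}{r^2}\,\dd r=\iint\frac{M(r)}r\,f .
\end{equation}
Like the earlier proofs, ours starts from the standard local theory.

\begin{Prop}\label{local}
Every $f_0\in\Dsp$ has a classical solution $t\mapsto f_t\in\Dsp$ on a maximal
interval $[0,T)$, and $\cE(f_t)=\cE(f_0)$. If the momentum support is bounded on
$[0,T)$, then $T=\infty$.
\end{Prop}

See \cite{GS} and \cite[Section~4]{HR}. A complete proof, for data that are
merely bounded and measurable, is in \cite[Theorem~2.2]{KR}. For $\Csp^1$ data
that solution is classical, because \eqref{newton} is $\Csp^1$ in $q$ when
$\rho$ is continuous.

\begin{Prop}\label{virial}
For this solution,
\[
 \frac{\dd}{\dd t}\iint q\cdot p\,f_t\le\cE(f_0),\qquad
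 \frac{\dd}{\dd t}\iint r^2\gamma f_t\le 1+2\iint q\cdot p\,f_t .
\]
\end{Prop}

\Proof{Proposition \ref{virial}}
Along characteristics, by \eqref{newton} and $M\le1$,
\[
 \frac{\dd}{\dd t}(q\cdot p)=\frac{|p|^2}\gamma-\frac Mr\le\gamma-\frac Mr,
 \qquad
 \frac{\dd}{\dd t}(r^2\gamma)=2q\cdot p-M\,v\cdot\frac qr\le2q\cdot p+1 .
\]
Integrate against $f$ and use the last expression in \eqref{W}.\QED

\section{The optimal lower bound on $\cE(f)$}

Put $\cK(f)=\iint|p|f$. For mass at most $1$ we have
$\cK-\cW\le\cE\le1+\cK-\cW$. We use the elementary integrals
\begin{equation}\label{pint}
 \int(a-|p|)_+^2\,\dd p=\frac{2\pi}{15}a^5,\qquad
 \int(a-|p|)_+^3\,\dd p=\frac{\pi}{15}a^6\qquad(a\ge0),
\end{equation}
and the sharp Sobolev inequality \cite{Talenti},
\begin{equation}\label{sobolev}
 3(\pi/2)^{4/3}\norm{\phi}_6^2\le\norm{\nabla\phi}_2^2 .
\end{equation}
Remark~\ref{nagy} proves the radial case of \eqref{sobolev}, which is all we
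need.

\begin{Prop}\label{lower}
Every $f\in\Dsp$ satisfies
$\cE(f)\ge\bigl(1-\norm{f}_{3/2}/C_{3/2}\bigr)\cW(f)$.
\end{Prop}

\Proof{Proposition \ref{lower}}
Let $h=(|\phi|-|p|)_+$. By \eqref{W}, \eqref{pint} and \eqref{sobolev},
\begin{equation}\label{h}
 \cE\ge\cW-\iint(|\phi|-|p|)f\ge\cW-\iint hf,\qquad
 \norm{h}_3=\Bigl(\frac\pi{15}\Bigr)^{1/3}\norm{\phi}_6^2\le\frac{\cW}{C_{3/2}} .
\end{equation}
Now apply H\"older's inequality to $\iint hf$.\QED

\begin{Prop}\label{negative}
For each $C>C_{3/2}$ there is an $f\in\Dsp$ of unit mass, vanishing for
$p\times q=0$, with $\norm{f}_{3/2}=C$ and $\cE(f)<0$.
\end{Prop}

\Proof{Proposition \ref{negative}}
The function $\psi=(1+r^2)^{-1/2}$ satisfies $-\Delta\psi=3\psi^5$ and
$\int\psi^6\,\dd q=\pi^2/4$. Let $F=\frac{45}{8\pi^2}(\psi-|p|)_+^2$. By
\eqref{pint} its spatial density is $\frac3{4\pi}\psi^5$, so it has unit mass
and potential $-\psi$. Moreover,
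\[
 \cW(F)=\frac{3\pi}{32},\qquad
 2\cW(F)-\cK(F)=\iint(\psi-|p|)F=\frac{3\pi}{32},\qquad
 \norm{F}_{3/2}=\frac{45}{8\cdot60^{2/3}}=C_{3/2}.
\]
In particular $\cK(F)=\cW(F)$.

Multiply $F$ by smooth spherical cutoffs with values in $[0,1]$ that vanish
near $\{p\times q=0\}$ and for large $r$, and that tend to $1$ almost
everywhere. Then normalize the mass. The resulting functions lie in $\Dsp$,
since $F$ is $\Csp^1$ away from $p=0$. By dominated convergence one of them,
$g$, satisfies $\norm{g}_{3/2}\cK(g)<C\,\cW(g)$.

Finally let $f(p,q)=\kappa^3\lambda^3g(\lambda p,\kappa q)$ with
$\kappa\lambda=C/\norm{g}_{3/2}$. Then $f$ has unit mass,
$\norm{f}_{3/2}=C$, and
\[
 \cE(f)\le1+\lambda^{-1}\cK(g)-\kappa\cW(g)
 =1-\kappa\bigl(\cW(g)-\norm{g}_{3/2}\cK(g)/C\bigr).
\]
This is negative for large $\kappa$.\QED

\begin{Rema}\label{nagy}
Here is the classical proof of \eqref{sobolev} for the potential of an
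$f\in\Dsp$, in the manner of Sz.-Nagy \cite{Nagy}. The function
$u(s)=e^{s/2}|\phi(e^s)|$ tends to $0$ as $s\to\pm\infty$. With
$I=\int(u'^2+u^2/4)\,\dd s$ and $J=\int u^6\,\dd s$ we have
$\norm{\nabla\phi}_2^2=4\pi I$ and $\norm{\phi}_6^6=4\pi J$. If $m=\max u$,
then $a^2+b^2\ge2ab$ gives
\[
 I-\frac J{4m^4}\ge\int|u'|\,u\sqrt{1-u^4/m^4}\,\dd s
 \ge2\int_0^m u\sqrt{1-u^4/m^4}\,\dd u=\frac{\pi m^2}8+\frac{\pi m^2}8 .
\]
The arithmetic--geometric mean inequality yields $I\ge3(\pi^2J/256)^{1/3}$,
which is \eqref{sobolev}.
\end{Rema}

As in \cite{KTZ}, we call $f$ \emph{subcritical}, \emph{critical} or
\emph{supercritical} according as $\norm{f}_{3/2}$ is less than, equal to or
greater than $C_{3/2}$.

\section{A-priori bounds}

Proposition~\ref{lower} and the conservation laws give at once:

\begin{Coro}\label{Wbound}
If $f_0\in\Dsp$ is subcritical, then $\cW(f_t)$ is bounded on $[0,T)$.
\end{Coro}

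The next lemma converts this into a bound on the force.

\begin{Lemm}\label{force}
Let $f\in\Dsp$, and suppose that $\gamma\le P$ on its support. Then
\[
 |\nabla\phi(q)|\le A(f)\,\max\{r,P^{-6/5}\}^{-3/2},\qquad
 A(f):=\sqrt{2\cW(f)}+(4\pi/3)^2\norm{f}_\infty .
\]
\end{Lemm}

\Proof{Lemma \ref{force}}
Since $M$ is nondecreasing, and since $f$ vanishes for $|p|>P$,
\[
 \frac{M(r)^2}r\le\int_r^\infty\frac{M(s)^2}{s^2}\,\dd s\le2\cW(f),
 \qquad M(r)\le(4\pi/3)^2\norm{f}_\infty P^3r^3 .
\]
In $|\nabla\phi|=M/r^2$, use the first bound for $r\ge P^{-6/5}$ and the second
for $r\le P^{-6/5}$.\QED

\section{Subcritical solutions}

\begin{Theo}\label{global}
Let $f_0\in\Dsp$. If $\cW(f_t)$ is bounded on $[0,T)$, then so is the momentum
support, and $T=\infty$.
\end{Theo}

\Proof{Theorem \ref{global}}
By hypothesis $A:=\sup_tA(f_t)$ is finite. Fix $\tau<T$. Let $P$ be the maximum
of $\gamma$ on the supports of the $f_t$ with $t\le\tau$, and let $P_0$ be its
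maximum on the support of $f_0$. We may assume $P>P_0$. Then the value $P$ is
attained on a characteristic in the support, at some time $t_1>0$.

Let $x(t)$ and $y(t)$ be the components of $q(t)$ and $p(t)$ in the fixed
direction of $p(t_1)$. Since $|x|\le r$, Lemma~\ref{force} gives
\[
 |\dot y|\le G(x):=A\max\{|x|,P^{-6/5}\}^{-3/2},\qquad
 \int_\R G(x)\,\dd x=6AP^{3/5}.
\]
Let $(t_0,t_1]$ be the longest interval ending at $t_1$ on which $y>0$, with
$t_0\ge0$. Either $y(t_0)=0$ or $t_0=0$, so $1+y(t_0)^2\le P_0^2$. On this
interval $0<y=\gamma\dot x\le P\dot x$. Therefore
\[
 P^2=1+y(t_1)^2\le P_0^2+2P\int_{t_0}^{t_1}G(x)\,\dot x\,\dd t
 \le P_0^2+12A\,P^{8/5}.
\]
As $8/5<2$, this bounds $P$ independently of $\tau$, and
Proposition~\ref{local} gives $T=\infty$.\QED

\Proof{Theorem \ref{main}(a)}
By Corollary~\ref{Wbound} and Theorem~\ref{global}, every subcritical datum in
$\Dsp$ has a global solution. A spatial cutoff does not increase the
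$\Lsp^{3/2}$ norm, so Proposition~\ref{patch} extends this to the data of the
theorem and gives uniqueness.\QED

\section{Supercritical solutions}

\begin{Theo}\label{blowup}
If $f_0\in\Dsp$ and $\cE(f_0)<0$, then $T<\infty$, and the momentum support is
unbounded as $t\uparrow T$.
\end{Theo}

\Proof{Theorem \ref{blowup}}
Integrating Proposition~\ref{virial} gives
\[
 0\le\iint r^2\gamma f_t\le\iint r^2\gamma f_0
 +\Bigl(1+2\iint q\cdot p\,f_0\Bigr)t+\cE(f_0)\,t^2\qquad(t<T).
\]
The right side is negative for large $t$, so $T<\infty$. The second claim
follows from Proposition~\ref{local}.\QED

\Proof{Theorem \ref{main}(b)}
Apply Theorem~\ref{blowup} to the datum of Proposition~\ref{negative}. By
Lemma~\ref{unique}, no classical solution with this datum exists beyond
time $T$.\QED

\section{Critical solutions}

At critical norm Proposition~\ref{lower} no longer bounds $\cW$. However,
conservation of angular momentum keeps H\"older's inequality in its proof away
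from equality.

\begin{Theo}\label{critical}
Theorem~\ref{main}{\rm(a)} remains true for $\norm{f_0}_{3/2}=C_{3/2}$,
provided that $f_0$ vanishes for $p\times q=0$.
\end{Theo}

\Proof{Theorem \ref{critical}}
By Proposition~\ref{patch} and Theorem~\ref{global}, it suffices to bound
$\cW(f_t)$ when $f_0\in\Dsp$ vanishes for $p\times q=0$ and
$\norm{f_0}_{3/2}\le C_{3/2}$. For $0<\epsilon<1$ let
$S=\{|p\times q|\le\epsilon\}$. With $h=(|\phi_t|-|p|)_+$ as in \eqref{h}, put
\[
 a=\norm{f_t}_{3/2}^{-3/2}\iint_Sf_t^{3/2},\qquad
 b=\norm{h}_3^{-3}\iint_Sh^3 .
\]

The force is central, so $S$ is invariant and $a$ does not depend on $t$. The
part of $S$ where $|p|,|q|\le R$ has volume at most
$\int_{r\le R}2\pi R\,\epsilon^2r^{-2}\,\dd q=8\pi^2R^2\epsilon^2$. By
compactness of the support, $\sup_Sf_0\to0$ as $\epsilon\to0$. Thus
$a=o(\epsilon^2)$, and we fix $\epsilon$ so that $a<\epsilon^2/2$.

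By \eqref{newton}, $|\phi_t|\le1/r$. So wherever $h>0$ we have $|p|\,r<1$, and
hence $|p\times q|\le\sin\theta$, where $\theta$ is the angle between $p$ and
$q$. The directions with $\sin\theta\le\epsilon$ fill the fraction
$1-\sqrt{1-\epsilon^2}\ge\epsilon^2/2$ of the sphere, and $h$ does not depend on
the direction of $p$. Thus $b\ge\epsilon^2/2$ at all times.

H\"older's inequality, applied on $S$ and on its complement, gives
\[
 \iint hf_t\le\bigl[a^{2/3}b^{1/3}+(1-a)^{2/3}(1-b)^{1/3}\bigr]
 \norm{f_t}_{3/2}\norm{h}_3 .
\]
The bracket is less than $1$ unless $b=a$, by the arithmetic--geometric mean
inequality. Its maximum over $b\in[\epsilon^2/2,1]$ is therefore some
$\vartheta<1$. Now \eqref{h} yields $(1-\vartheta)\cW(f_t)\le\cE(f_0)$.\QED

\section{Some remaining questions}

We have not treated critical data that are nonzero somewhere on
$\{p\times q=0\}$, nor uniqueness among non-spherical solutions when $f_0$ is
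unbounded. It would be of greater interest to know whether $C_{3/2}$ is still
the threshold without symmetry. Proposition~\ref{lower} does not depend on
symmetry, but Lemma~\ref{force} does.

\appendix
\section*{APPENDIX\\[1ex]\normalsize Uniqueness, and data of unbounded spatial support}
\setcounter{section}{1}
\setcounter{Theo}{0}

The two lemmas below are standard Gronwall arguments. For the second, compare
\cite{Loeper} and the uniqueness proof for planar Euler flows in \cite{MP}.

\begin{Lemm}\label{cone}
Two spherical classical solutions $f,g$ on $[0,\tau]$ that agree initially for
$r\le R$ agree for $r\le R-t$.
\end{Lemm}

\Proof{Lemma \ref{cone}}
Let $D(t)=\iint_{r\le R-t}|f_t-g_t|$. By \eqref{newton}, the two fields satisfy
$|\nabla\phi^f-\nabla\phi^g|\le D(t)/r^2$ in the cone $r\le R-t$. Along the
characteristics of $f$, the difference $f-g$ changes at the rate
$(\nabla\phi^f-\nabla\phi^g)\cdot\nabla_pg$. Traced backward, these
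characteristics stay in the cone, because $|v|<1$. Hence
\[
 D(t)\le\int_0^tD(s)\iint_{r\le R}\frac{|\nabla_pg_s|}{r^2}\;\dd s
 \le c\int_0^tD(s)\,\dd s,
\]
since $r^{-2}$ is locally integrable and the momentum support is bounded. Thus
$D=0$.\QED

\begin{Lemm}\label{unique}
A bounded probability density $f_0$ has at most one classical solution on
$[0,\tau]$.
\end{Lemm}

\Proof{Lemma \ref{unique}}
The spatial density $\rho_t$ of any such solution is bounded on $[0,\tau]$. Let
$k(q)=q/|q|^3$. Let $\omega(s)=s(1-\ln s)$ for $s\le1$ and $\omega(s)=1$ for
$s\ge1$; this function is concave and nondecreasing. We have the usual estimate
\begin{equation}\label{loglip}
 \int|k(a-q)-k(b-q)|\,\rho_t(q)\,\dd q\le c\,\omega(|a-b|).
\end{equation}
Indeed, $|k|*\rho_t$ is bounded, the ball $|q-a|\le2|a-b|$ contributes
$O(|a-b|)$, and outside that ball the difference of the kernels is
$O(|a-b|\,|q-a|^{-3})$.

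Let $Z_t=(p_t,q_t)$ and $\tilde Z_t=(\tilde p_t,\tilde q_t)$ be the flows of two
solutions, and put $D(t)=\int|Z_t(z)-\tilde Z_t(z)|f_0(z)\,\dd z$, which is
bounded on $[0,\tau]$. The force on the particle $z$ is
$-\int k(q_t(z)-q_t(z'))f_0(z')\,\dd z'$, and likewise for the second solution.
To compare the two forces, add and subtract $k(\tilde q_t(z)-q_t(z'))$. Apply
\eqref{loglip} to the $z'$ integral in the first difference and to the $z$
integral in the second. Since $p\mapsto v$ is $1$-Lipschitz, Jensen's
inequality gives
\[
 D(t)\le\int_0^t\bigl(D(s)+2c\,\omega(D(s))\bigr)\,\dd s .
\]
As $\int_0^1\dd s/\omega(s)=\infty$, Osgood's lemma yields $D=0$. The two
fields therefore coincide, and so do the solutions.\QED

\begin{Prop}\label{patch}
Let $f_0\in\Psp_1\cap\Csp^1$ be spherical and compactly supported in $p$. Let
$f_0^n=\chi(r/n)f_0$, where $\chi$ is smooth and compactly supported,
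$0\le\chi\le1$, and $\chi=1$ on $[0,1]$. If $f_0^n\in\Dsp$ has a global solution
$f^n$ for all large $n$, then the conclusions of Theorem~\ref{main}{\rm(a)} hold
for $f_0$.
\end{Prop}

\Proof{Proposition \ref{patch}}
By Lemma~\ref{cone}, $f^m=f^n$ for $m\ge n$ and $r\le n-t$. So the $f^n$ patch
together to a spherical $\Csp^1$ function $f$, of mass at most $1$ by Fatou's
lemma. By \eqref{newton}, its field agrees in each cone with that of $f^n$.
Hence $f$ solves \eqref{rVP}.

Fix $\tau$. For $n\ge\tau+1$, the fields of the $f^n$ coincide on
$\{t\le\tau,\ r\le1\}$, and they have modulus at most $1$ for $r\ge1$. They are
thus bounded on $[0,\tau]$ uniformly in $n$, and so are the momentum supports.
Therefore $f$ is a global classical solution. Its mass is conserved, and its
first moments stay finite because $|v|<1$. The uniqueness statements are
Lemma~\ref{cone}, with $R\to\infty$, and Lemma~\ref{unique}.\QED

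\begin{thebibliography}{99}

\bibitem{GS} R. T. Glassey and J. Schaeffer,
\textit{On symmetric solutions of the relativistic Vlasov--Poisson system},
Commun. Math. Phys. \textbf{101}, 459--473 (1985).

\bibitem{HR} M. Had\v zi\'c and G. Rein,
\textit{Global existence and nonlinear stability for the relativistic
Vlasov--Poisson system in the gravitational case},
Indiana Univ. Math. J. \textbf{56}, 2453--2488 (2007).

\bibitem{Horst} E. Horst,
\textit{On the classical solutions of the initial value problem for the
unmodified non-linear Vlasov equation II},
Math. Methods Appl. Sci. \textbf{4}, 19--32 (1982).

\bibitem{KTZ} M. K.-H. Kiessling and A. S. Tahvildar-Zadeh,
\textit{On the relativistic Vlasov--Poisson system},
Indiana Univ. Math. J. \textbf{57}, 3177--3207 (2008); arXiv:0708.1760.

\bibitem{KR} J. K\"orner and G. Rein,
\textit{Strong Lagrangian solutions of the (relativistic) Vlasov--Poisson system
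for non-smooth, spherically symmetric data},
SIAM J. Math. Anal. \textbf{53} (2021); arXiv:2106.08065.

\bibitem{LMR} M. Lemou, F. M\'ehats and P. Rapha\"el,
\textit{Stable ground states for the relativistic gravitational Vlasov--Poisson
system}, Commun. Partial Differential Equations \textbf{34} (2009);
arXiv:0902.0894.

\bibitem{Loeper} G. Loeper,
\textit{Uniqueness of the solution to the Vlasov--Poisson system with bounded
density}, J. Math. Pures Appl. \textbf{86}, 68--79 (2006).

\bibitem{MP} C. Marchioro and M. Pulvirenti,
\textit{Mathematical Theory of Incompressible Nonviscous Fluids},
Springer (1994).

\bibitem{Rein} G. Rein,
\textit{Collisionless kinetic equations from astrophysics: the Vlasov--Poisson
system}, in: Handbook of Differential Equations, Evolutionary Equations,
Vol.~3, Elsevier (2007).

\bibitem{Nagy} B. Sz.-Nagy,
\textit{\"Uber Integralungleichungen zwischen einer Funktion und ihrer
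Ableitung}, Acta Sci. Math. (Szeged) \textbf{10}, 64--74 (1941).

\bibitem{Talenti} G. Talenti,
\textit{Best constant in Sobolev inequality},
Ann. Mat. Pura Appl. \textbf{110}, 353--372 (1976).

\bibitem{Young} B. Young,
\textit{Optimal $\Lsp^\beta$-control for the global Cauchy problem of the
relativistic Vlasov--Poisson system},
Transport Theory Statist. Phys. \textbf{40} (2011); arXiv:1011.2265.

\end{thebibliography}

\end{document}
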